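\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\Scal}{\operatorname{Scal}}

\title{Inverse scattering at fixed energy from transmission operators\\ in manifolds with asymptotically hyperbolic ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a Riemannian manifold is determined by the waves of one fixed energy that are transmitted between its ends, when no reflected wave is measured. The answer depends on the number and the type of the ends. For an asymptotically hyperbolic manifold with at least three ends, the transmission operators and the conformal infinity of one end determine the whole scattering matrix. In dimension at least three they determine the manifold, once it is known near one point at infinity. The analogous theorem for compact manifolds needs no a priori information on the metric. For a manifold with one hyperbolic and one flat end, such as any compactly supported perturbation of the optical geometry of a Schwarzschild black hole, a single transmission operator determines the metric and the topology. The unknown part of the metric is merely smooth and has no symmetry. With two hyperbolic ends, uniqueness fails. We prove the conjectures of Daud\'e, Gobin and Nicoleau and of Daud\'e, Kamran and Nicoleau to this effect. For Dirac waves, we also find all the spherically symmetric manifolds with given transmission coefficients when the two ends have different curvatures. The uniqueness proofs combine unitarity and unique continuation with the recent solution of the anisotropic Calder\'on problem.
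\end{abstract}

\section{Introduction and statement of the results}

The purpose of this paper is to decide when a Riemannian manifold with several ends is determined by the waves of one fixed energy that travel \emph{through} it. The question was raised for the following model. A spherically symmetric asymptotically hyperbolic manifold (SSAHM) is the manifold $\R_x\times\S^2$ with a metric $dx^2+a^{-2}(x)\,d\omega^2$, where $a\in C^2(\R)$ is positive and
\begin{equation}\label{AsympA}
a(x)=a_\pm e^{\kappa_\pm x}+O(e^{3\kappa_\pm x}),\qquad
a'(x)=a_\pm\kappa_\pm e^{\kappa_\pm x}+O(e^{3\kappa_\pm x}),\qquad x\to\pm\infty,
\end{equation}
with $a_\pm>0$ and $\kappa_+<0<\kappa_-$. At an energy $\lambda\neq0$, massless Dirac waves of angular momentum $n\in\N^*$ have a transmission coefficient $T(\lambda,n)$ and two reflection coefficients $L(\lambda,n)$, $R(\lambda,n)$.

Daud\'e and Nicoleau \cite{DN} proved that either sequence of reflection coefficients determines $a$ up to a translation. Daud\'e, Gobin and Nicoleau \cite{DGN} obtained a local version of this result. They also found a gap in the argument of \cite{DN} for the transmission coefficients, and conjectured that these do not determine $a$ \cite[Appendix B]{DGN}. Daud\'e, Kamran and Nicoleau made the same conjecture for the Laplacian on asymptotically hyperbolic Liouville surfaces \cite[Section 5]{DKN1}. For general smooth metrics we know of no positive result. A first obstacle is that transmission operators are smoothing, so that they have no symbol from which to start.

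We shall prove both conjectures. Our main results go in the opposite direction: uniqueness is restored, without symmetry, if there is a third end or if one of the two ends is flat.

\medskip
We begin with three ends. An asymptotically hyperbolic manifold (AHM) $(M,g)$ of dimension $d+1$ is the interior of a smooth compact connected manifold $\overline M$ with boundary $Y$, such that for a boundary defining function $\rho$ the metric $\rho^2g$ extends to a smooth metric on $\overline M$, with $|d\rho|_{\rho^2g}=1$ on $Y$. We write $g_0$ for the metric induced by $\rho^2g$ on $Y$. Fix $\lambda>0$. For $f\in C^\infty(Y)$, the equation $-\Delta_gu=(d^2/4+\lambda^2)u$ has a unique solution of the form
\begin{equation}\label{Expansion}
u=\rho^{d/2+i\lambda}u_++\rho^{d/2-i\lambda}u_-,\qquad u_\pm\in C^\infty(\overline M),
\end{equation}
with $u_+|_Y=f$. The scattering matrix is $Sf=u_-|_Y$. It is unitary on $L^2(Y,dV_{g_0})$.

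By a \emph{partition} of $Y$ we mean a decomposition $Y=Y_1\sqcup\dots\sqcup Y_N$ into measurable sets with nonempty interiors, and we put $S_{ij}=\mathbf 1_{Y_i}S\,\mathbf 1_{Y_j}$. The main example is the partition into connected components, that is, into ends. Then the $S_{ii}$ are the reflection operators and the $S_{ij}$, $i\ne j$, are the transmission operators.

To compare two AHM, we identify their boundaries and choose the defining functions so that $dV_{g_0}=dV_{\tilde g_0}$, which is always possible. We say that they \emph{coincide near} $y\in Y$ if some diffeomorphism between neighbourhoods of $y$ in the two compactifications is the identity on $Y$ and carries $g$ to $\tilde g$.

\begin{theorem}\label{Three}
Let $(M,g)$ and $(\tilde M,\tilde g)$ be two AHM of dimension $d+1\geq2$ with the same boundary $Y$, and let $Y_1,\dots,Y_N$ be a partition of $Y$ with $N\geq3$. Assume that $g_0=\tilde g_0$ on $Y_1$ and that, for one $\lambda>0$,
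$$
S_{ij}=\tilde S_{ij}\qquad\text{for all } i\neq j .
$$
\begin{enumerate}
\item[(i)] Then $S=\tilde S$.
\item[(ii)] If moreover $d+1\geq3$ and the two manifolds coincide near one point of $Y$, they are isometric.
\end{enumerate}
\end{theorem}

Thus, with three ends, the reflection operators carry no further information. The extra hypothesis in (ii) serves only to pass from the full scattering matrix to the metric.

For compact manifolds no a priori hypothesis is needed. Let $(M,g)$ be smooth, compact and connected, with boundary $Y$. Fix $E\in\R$ and a smooth positive density $\mu$ on $Y$, unrelated to $g$. The role of the scattering matrix is played by the impedance map
\begin{equation}\label{Imp}
S:\ \frac{\partial_{\mathbf n}u\,dS_g}{\mu}-iu\ \longmapsto\ \frac{\partial_{\mathbf n}u\,dS_g}{\mu}+iu,\qquad -\Delta_gu=Eu \text{ in } M .
\end{equation}

\begin{theorem}\label{Compact}
Let $(M,g)$ and $(\tilde M,\tilde g)$ be smooth compact connected Riemannian manifolds of dimension at least $3$ with the same boundary $Y$, and let $Y_1,\dots,Y_N$ be a partition of $Y$ with $N\geq3$. If for one $E\in\R$ the impedance maps satisfy $S_{ij}=\tilde S_{ij}$ for all $i\ne j$, there is an isometry from $M$ onto $\tilde M$ which is the identity on $Y$.
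\end{theorem}

When the $Y_j$ are the boundary components, each source lies at a positive distance from the receivers that record it.

\medskip
We turn to two ends. We say that a smooth complete connected manifold $(M,g)$ of dimension $d+1\geq3$ is of \emph{black hole type} if the complement of some compact set is the disjoint union of
$$
M_-=(-\infty,0)\times\S^d\quad\text{and}\quad M_+=(0,+\infty)\times\S^d,\qquad g=dx^2+a^{-2}(x)\,d\omega^2\ \text{ on } M_\pm .
$$
Here $a$ is smooth and positive up to $x=0$ on each side, and for some $a_-,\kappa>0$ and all $j\ge 0$,
\begin{equation}\label{BHtype}
\partial_x^j\big(e^{-\kappa x}a-a_-\big)=O(e^{2\kappa x})\ \ (x\to-\infty),\qquad
\partial_x^j\big(a^{-1}-x\big)=O(x^{1/2-j})\ \ (x\to+\infty).
\end{equation}
The metric and the topology of the compact part are arbitrary. We consider the operator
\begin{equation}\label{OpP}
P=-\Delta_g+\xi\Scal_g-E,\qquad \xi,E\in\R,\quad \xi\neq\xi_*:=\frac{d-1}{4d},
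\end{equation}
at an energy $E>\max(0,V_-)$, where $V_-=\kappa^2\big(d^2/4-\xi d(d+1)\big)$ is the threshold of the hyperbolic end. The transmission operator $T$ acts on $L^2(\S^d)$. It sends the amplitude of a wave coming in from $M_+$ to the amplitude of the wave going out through $M_-$ (see Section \ref{SSbh}).

\begin{theorem}\label{BlackHole}
Let $(M,g)$ and $(\tilde M,\tilde g)$ be of black hole type, with the same ends $(M_\pm,g)$. If $T=\tilde T$ at one energy $E>\max(0,V_-)$, there is an isometry from $M$ onto $\tilde M$ which is the identity on $M_-$.
\end{theorem}

The value $\xi=0$ gives the Laplacian. The value $\xi=d/(4d+4)$ gives the conformally invariant wave equation on a static spacetime with optical metric $g$, and then $V_-=0$. In Regge--Wheeler coordinates, the optical metrics of Schwarzschild and non-extremal Reissner--Nordstr\"om black holes satisfy (\ref{BHtype}). So the waves of one frequency that cross the horizon determine the conformal class of any static, spatially compactly supported perturbation of these spacetimes.

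\medskip
Finally we consider two hyperbolic ends. For a SSAHM we put
$$
A=\int_\R a(x)\,dx,\qquad s=\frac1{\kappa_+}+\frac1{\kappa_-}.
$$
The Darboux transformations in the next statement are given by the explicit formula (\ref{Darboux}). There is one for each zero $\zeta$ of the reflection coefficient, as a function of the complex angular momentum, with $\zeta^2\notin\R$.

\begin{theorem}\label{Dirac}
Let $a$ define a SSAHM with $s\neq0$, and fix $\lambda\neq0$.
\begin{enumerate}
\item[(i)] A SSAHM defined by $\tilde a$ satisfies $\tilde T(\lambda,n)=T(\lambda,n)$ for all $n\in\N^*$ if and only if, after a change of variable $x\mapsto\pm x+c$, it is obtained from $a$ by finitely many Darboux transformations. In particular, there are at most countably many such manifolds up to isometry.
\item[(ii)] If $2\pi|s|\max a<A$, there are infinitely many pairwise non-isometric SSAHM with the same coefficients $T(\lambda,n)$, $n\in\N^*$, and the same constants $a_\pm$, $\kappa_\pm$ as $a$.
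\end{enumerate}
\end{theorem}

Part (ii) proves the conjecture of \cite{DGN}. Its hypothesis does not involve $\lambda$. It holds for any $\kappa_+\neq-\kappa_-$ if $a$ stays near its maximum on a long enough interval, and also for some Schwarzschild--de Sitter black holes (Remark \ref{SdS}). The conjecture of \cite{DKN1} is settled by the following examples, which also show that Theorem \ref{Three}\,(i) is false for $N=2$.

\begin{theorem}\label{Surfaces}
Fix $\lambda,A>0$. Let $v\in C^\infty([0,A])$ be positive on $(0,A)$, equal to $X$ near $0$ and to $A-X$ near $A$, and not invariant under $X\mapsto A-X$. Put
$$
q_\pm=\frac{v''}{2v}-\frac{v'^2+4\lambda^2}{4v^2}+\frac{v^2}{4}\pm v',
\qquad
g_\pm=\frac{b(\theta)-q_\pm(X)}{\lambda^2+1/4}\,(dX^2+d\theta^2),
$$
where $b\in C^\infty(\S^1)$ and $\min b>\sup q_\pm$. Then $g_+$ and $g_-$ are non-isometric asymptotically hyperbolic metrics on $(0,A)\times\S^1$. At the energy $\lambda^2+1/4$ they have the same transmission operators and different reflection operators.
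\end{theorem}

Let us compare these results with earlier work. On general AHM, Joshi and S\'a Barreto \cite{JSB} recover the Taylor series of the metric at infinity from the symbol of $S$ at one energy outside a discrete set, and S\'a Barreto \cite{SB} recovers the manifold from $S$ at all energies. Both use the reflection operators. Hempel, Post and Weder \cite{HPW} studied the non-vanishing of transmission operators, and Ito and Skibsted \cite{IS} proved that they are injective. For the wave equation, Lassas and Oksanen \cite{LO} showed that measurements between three disjoint boundary sets determine a compact manifold; see \cite{Yl} for recent results on two sets. Those data involve all frequencies. At a fixed frequency, disjoint sets give uniqueness for certain interlaced configurations in the plane \cite{IUY}, while there are counterexamples on cylinders, built from isospectral potentials \cite{DKN2}.

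We rely on the solution of the smooth anisotropic Calder\'on problem by OpenAI \cite{OAI}, in the extended form due to C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU}. These works require sources and receivers on the \emph{same} set. Our contribution to Theorems \ref{Three}--\ref{BlackHole} is the passage from transmitted waves to data of that kind. It starts from a simple identity: if $S$ and $\tilde S$ are unitary and $D=\tilde S-S$, then $SD^*D=DD^*S$. When $D$ is block diagonal, the reflection operators therefore differ by the same amount in every end. With three ends, this contradicts unique continuation through a count of dimensions. For a black hole, the difference is extremely small in the flat end, because that end has infinite conformal length $\int a\,dx$. It is then just as small at the horizon, and this makes the difference of the Green functions extend to the whole manifold.

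We do not know whether a \emph{generic} AHM with two ends is determined by its transmission operators, and we do not classify the case $s=0$ in Theorem \ref{Dirac}.

\medskip
Section \ref{TM} separates the variables in the symmetric ends. Section \ref{SS} collects the scattering theory and the unique continuation results that we need. Theorems \ref{Three}, \ref{Compact}, \ref{Dirac} and \ref{Surfaces} are proved in Section \ref{Proofs}, and Theorem \ref{BlackHole} in Section \ref{BH}. The Appendix derives from \cite{CFKU} a uniqueness result for arbitrary fundamental solutions.

\section{The models}\label{TM}

\subsection{Scalar waves in the ends of a black hole}

Let $(M,g)$ be of black hole type. Fix a real orthonormal basis of spherical harmonics, and let $e$ be one of them, with $-\Delta_{\S^d}e=\mu^2e$ and $\mu\ge0$. On $M_\pm$, the function $a^{d/2}y(x)e$ is annihilated by $P$ if and only if
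\begin{equation}\label{Radial}
-y''+(\mu^2a^2+V)y=Ey,\qquad V=a^{d/2}(a^{-d/2})''+\xi\Scal_g .
\end{equation}
By (\ref{BHtype}), $a^2$ and $V-V_-$ are integrable near $-\infty$, while $a^2$ and $V$ are integrable near $+\infty$. Put $k_-=\sqrt{E-V_-}$ and $k_+=\sqrt E$. In the end $M_\pm$, equation (\ref{Radial}) has an incoming and an outgoing Jost solution, asymptotic to $k_\pm^{-1/2}e^{-ik_\pm|x|}$ and $k_\pm^{-1/2}e^{ik_\pm|x|}$ respectively.

Let $Pu=0$ for large $|x|$. We expand $u$ in spherical harmonics, and each coefficient in the two Jost solutions. This gives two formal series of spherical harmonics in each end, the \emph{incoming data} and the \emph{outgoing data} of $u$. We write $\out(u)$ for the latter, and we call $u$ outgoing if the former vanish. A solution on $M_\pm$ is determined by its data in that end, and each coefficient of the data depends continuously on $u\in L^2_{\rm loc}$.

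\subsection{Dirac waves on a SSAHM}\label{TMdirac}

As in \cite[Section 3]{DGN}, the stationary Dirac equation with complex angular momentum $z$ is
$$
(-i\Gamma^1\partial_x-za(x)\Gamma^2)\psi=\lambda\psi,\qquad
\Gamma^1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \Gamma^2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Let $x=h(X)$ be the inverse of the Liouville variable $X=\int_{-\infty}^xa$, so that $h'=1/(a\circ h)$. The function $\phi=e^{-i\lambda x\Gamma^1}\psi$ satisfies
\begin{equation}\label{ZS}
\frac{d\phi}{dX}=z\,\mathcal U_\nu\,\phi,\qquad \mathcal U_\nu=\begin{pmatrix}0&\nu\\ \bar\nu&0\end{pmatrix},\qquad \nu(X)=ie^{-2i\lambda h(X)} .
\end{equation}
Put $\ell=\min(X,A-X)$. We call \emph{profile} any real function $h\in C^3((0,A))$ with $h'=O(1/\ell)$. Every SSAHM has a profile, but we do not require profiles to be monotone. For any profile, (\ref{ZS}) has bounded coefficients, so its solutions are Lipschitz on $[0,A]$.

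\section{The stationary scattering}\label{SS}

We write $\|u\|_K$ for the norm in $L^2(K)$.

\subsection{Asymptotically hyperbolic manifolds}\label{SSah}

Let $P=-\Delta_g-d^2/4-\lambda^2$ on an AHM, and let $\Po f$ be the solution (\ref{Expansion}). We use the following results of \cite{MM,JSB,GZ}.
\begin{enumerate}
\item[(S1)] $S$ is a classical pseudodifferential operator with principal symbol $c(\lambda)|\eta|_{g_0}^{-2i\lambda}$, where $c(\lambda)$ is a universal constant of modulus one.
\item[(S2)] The outgoing resolvent $G$ has a symmetric kernel. If $\varphi\in C^\infty(\overline M)$ vanishes to infinite order on $Y$, then $PG\varphi=\varphi$ and $\rho^{-d/2+i\lambda}G\varphi\in C^\infty(\overline M)$. The boundary value $\out(G\varphi)$ of this function satisfies
\begin{equation}\label{GreenAH}
\int_M\varphi\,\Po f\,dV_g=-2i\lambda\int_Y\out(G\varphi)\,f\,dV_{g_0},
\end{equation}
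and it takes every value in $C^\infty(Y)$ as $\varphi$ varies.
\item[(S3)] $\Po$ and (\ref{GreenAH}) extend to $f\in L^2(Y)$. Near a point of $Y$ outside the support of $f$, the function $\rho^{-d/2+i\lambda}\Po f$ is smooth up to $Y$, with boundary value $Sf$.
\end{enumerate}
Since $2i\lambda$ is not an integer, the equation determines the Taylor series of $u_\pm$ in (\ref{Expansion}) locally from $u_\pm|_Y$. By Mazzeo's theorem \cite{Ma}, a solution defined near a point of $Y$ which vanishes to infinite order along $Y$ is zero near that point. Hence:
\begin{enumerate}
\item[(S4)] If a solution has the form (\ref{Expansion}) near a point of $Y$, and $u_+|_Y=u_-|_Y=0$ there, then it vanishes near that point.
\end{enumerate}

\subsection{Manifolds of black hole type}\label{SSbh}

By the limiting absorption principle on manifolds with ends \cite{IS,IL}, the operator $G=(P-i0)^{-1}$ is continuous from $L^2_{\rm comp}$ to $H^2_{\rm loc}$, its kernel is symmetric, and $G\varphi$ is outgoing. The other facts we need follow from this one.

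Put $\H=\H_-\oplus\H_+$ with $\H_\pm=L^2(\S^d)$. If $Pu=\varphi\in L^2_{\rm comp}$ and $u$ has incoming data $f\in\H$, Green's formula gives
$$
\|\out(u)\|^2-\|f\|^2=\Im\int_Mu\bar\varphi\,dV_g .
$$
So an outgoing solution of $Pu=0$ vanishes in the ends, and hence everywhere. Therefore $G\varphi$ is the only outgoing solution of $Pu=\varphi$, and
\begin{equation}\label{OutBound}
\|\out(G\varphi)\|\leq C_K\|\varphi\|_K\qquad\text{if $\varphi$ is supported in the compact set $K$.}
\end{equation}
If $f\in\H$ is a finite sum of spherical harmonics, we obtain the solution $\Po f$ with incoming data $f$ by cutting off Jost solutions and correcting the error with $G$. Green's formula gives
\begin{equation}\label{GreenBH}
\int_M\varphi\,\Po f\,dV_g=-2i\int\out(G\varphi)\,f .
\end{equation}
By (\ref{OutBound}), $\Po$ extends to a continuous map $\H\to L^2_{\rm loc}$. The scattering matrix $Sf=\out(\Po f)$ is an isometry. Complex conjugation exchanges incoming and outgoing data, so $S\overline{Sf}=\bar f$. Thus $S$ is unitary and equal to its transpose:
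$$
S=\begin{pmatrix}L&T\\T^t&R\end{pmatrix}\quad\text{on }\H_-\oplus\H_+ .
$$
A solution with zero data in one end vanishes identically. Hence $T$ and $T^t$ are injective, and $T$ has dense range.

\subsection{Dirac waves}

For a profile $h$, let $\Phi(X,z)$ be the fundamental matrix of (\ref{ZS}) with $\Phi(0,z)=I$. It is entire in $z$, has determinant one, and is unitary for $z\in i\R$. Moreover
\begin{equation}\label{PhiBounds}
\|\Phi(X,z)\Phi(X',z)^{-1}\|\leq e^{|z||X-X'|},\qquad
\Phi(X,-z)=\Gamma^1\Phi(X,z)\Gamma^1,\qquad \overline{\Phi(X,\bar z)}=\Gamma^2\Phi(X,z)\Gamma^2 .
\end{equation}
With the notation $f^\sharp(z)=\overline{f(\bar z)}$, the matrix $A_L$ of \cite{DGN} is
\begin{equation}\label{AL}
A_L=\Phi(A,\cdot)^{-1}=\begin{pmatrix}a_{L1}&a_{L3}^\sharp\\a_{L3}&a_{L1}^\sharp\end{pmatrix},\qquad
a_{L1}a_{L1}^\sharp-a_{L3}a_{L3}^\sharp=1 .
\end{equation}
Here $a_{L1}$ is even, $a_{L3}$ is odd, $T=1/a_{L1}$ and $L=a_{L3}/a_{L1}$.

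Two trivial operations preserve $a_{L1}$. Adding a constant $c$ to $h$ multiplies $a_{L3}$ by $e^{2i\lambda c}$. The reflection $x\mapsto-x$ replaces $h(X)$ by $-h(A-X)$, $\phi(X)$ by $\Gamma^2\phi(A-X)$, $A_L$ by $\Gamma^2A_L^{-1}\Gamma^2$, and $s$ by $-s$.

For SSAHM we use three results of \cite{DGN}, namely Theorem 3.6, Proposition B.1 and Corollary B.4 there.
\begin{enumerate}
\item[(D1)] $e^{-Az}|a_{L1}(z)|$ and $e^{-Az}|a_{L3}(z)|$ have positive limits as $z\to+\infty$.
\item[(D2)] The values $T(\lambda,n)$, $n\in\N^*$, determine the entire function $a_{L1}$.
\item[(D3)] The zeros of $a_{L3}$ in the upper half-plane form an infinite sequence $\zeta_k$ with $\Re\zeta_k\to-\lambda\pi s/(2A)$.
\end{enumerate}

\subsection{Unique continuation}

In this subsection $P$ is an operator of the form (\ref{OpP}) on a smooth Riemannian manifold.

\begin{lemma}\label{UC}
Let $U$ be a connected open set. The following estimates hold for all solutions of $Pu=0$ in $U$.
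\begin{enumerate}
\item[(a)] If $\omega\subset U$ is open and nonempty and $K\subset U$ is compact, there are $C$, $\theta\in(0,1)$ and a compact set $K'\subset U$ such that $\|u\|_K\leq C\|u\|_\omega^\theta\|u\|_{K'}^{1-\theta}$.
\item[(b)] Let $W$ be an open set with smooth boundary and $p\in U\cap\partial W$. For every $\theta\in(0,1)$, there are $C$ and a neighbourhood $U'$ of $p$ such that $\|u\|_{U'}\leq C\|u\|_{W\cap U}^\theta\|u\|_U^{1-\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the usual propagation of smallness; see \cite{LL} for it and for the Carleman estimate below. For (b), take coordinates $y$ centred at $p$ in which $W=\{\psi>0\}$, with $d\psi(0)\neq0$. For $\beta$ large and $r$ small, the weight $\varphi=e^{\beta(\psi-|y|^2)}-1$ satisfies
$$
\|e^{\tau\varphi}w\|\leq C\|e^{\tau\varphi}Pw\|,\qquad w\in C_c^\infty(\{|y|<r\}),\quad\tau\geq\tau_0 .
$$
Choose $\delta>0$ such that $\{r/2\leq|y|\leq r,\ \varphi\geq-\delta\}\subset W$, and let $0<\varepsilon<\delta$. Take $w=\chi_1\chi_2u$, where $\chi_1\in C_c^\infty(\{|y|<r\})$ equals $1$ for $|y|\le r/2$, and $\chi_2$ equals $1$ for $\varphi\leq\varepsilon$ and $0$ for $\varphi\geq2\varepsilon$. Then $Pw$ is supported in the union of $\{\varphi\leq-\delta\}$ and a compact subset of $W\cap\{\varphi\leq2\varepsilon\}$. With $U'=\{|y|<r/2,\ |\varphi|<\varepsilon\}$, interior estimates give
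$$
\|u\|_{U'}\leq C_\varepsilon\big(e^{3\varepsilon\tau}\|u\|_{W\cap U}+e^{-(\delta-\varepsilon)\tau}\|u\|_U\big).
$$
Optimizing in $\tau$ gives the exponent $(\delta-\varepsilon)/(\delta+2\varepsilon)$, which tends to $1$ as $\varepsilon\to0$.
\end{proof}

A \emph{symmetric fundamental solution} of $P$ is a distribution $G(p,q)=G(q,p)$ on $M\times M$ with $P_pG=\delta_{p=q}$ relative to $dV_g$. No condition is imposed at infinity, and this freedom is essential in Section \ref{BH}. The next result is proved in the Appendix.

\begin{prop}\label{Continuation}
Let $(M,g)$ and $(\tilde M,\tilde g)$ be smooth complete connected manifolds of dimension $d+1\geq3$ which share a nonempty open set $\Omega$ on which $g=\tilde g$. Let $G$, $\tilde G$ be symmetric fundamental solutions of the operators (\ref{OpP}), with the same $\xi$ and $E$. If $G=\tilde G$ on $\Omega\times\Omega$, the identity of $\Omega$ extends to an isometry from $M$ onto $\tilde M$.
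\end{prop}

\section{Proofs of the inverse scattering results}\label{Proofs}

\subsection{Unitary operators with the same off-diagonal blocks}

Let $S$ and $\tilde S$ be unitary operators on a Hilbert space and let $D=\tilde S-S$. We have $D^*D=2-S^*\tilde S-\tilde S^*S$ and $DD^*=2-\tilde SS^*-S\tilde S^*$. Consequently
\begin{equation}\label{Key}
S\,D^*D=DD^*\,S .
\end{equation}
This is a unitary counterpart of the fact that two projections commute with the square of their difference \cite{ASS}.

\begin{lemma}\label{Count}
Let $S$ and $\tilde S$ be unitary operators on $\H_1\oplus\dots\oplus\H_N$, $N\geq3$, such that $D=\tilde S-S=D_1\oplus\dots\oplus D_N$ is block diagonal and $D_1$ is compact. Assume that, for each $i$,
\begin{equation}\label{UCP}
f_i=0\ \text{ and }\ (Sf)_i=0\quad\Longrightarrow\quad f=0 .
\end{equation}
Then $S=\tilde S$.
\end{lemma}

\begin{proof}
Suppose that $D_1\neq0$. Then $D_1^*D_1$ has an eigenvalue $t>0$, of finite multiplicity. Put
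$$
\mathcal E_j=\ker(D_j^*D_j-t),\qquad \mathcal F_j=\ker(D_jD_j^*-t).
$$
Since $t>0$, $D_j$ is an isomorphism from $\mathcal E_j$ onto $\mathcal F_j$. Let $m_j$ be their common dimension, so that $0<m_1<\infty$. By (\ref{Key}), $S$ maps $\bigoplus_j\mathcal E_j$ into $\bigoplus_j\mathcal F_j$. By (\ref{UCP}), the map $f\mapsto(Sf)_i$ is injective from $\bigoplus_{j\neq i}\mathcal E_j$ into $\mathcal F_i$. Hence
$$
\sum_{j\neq i}m_j\leq m_i,\qquad i=1,\dots,N .
$$
The case $i=1$ shows that all the $m_j$ are finite. Summing over $i$, we get $(N-1)\sum m_j\leq\sum m_j$, which is impossible for $N\geq3$.

Thus $D_1=0$. For any $f$, the vector $f'=D^*Df$ then satisfies $f'_1=0$, and $(Sf')_1=D_1D_1^*(Sf)_1=0$ by (\ref{Key}). So $f'=0$ by (\ref{UCP}), and $D=0$.
\end{proof}

\subsection{Proof of Theorem \ref{Three}}

We apply Lemma \ref{Count} with $\H_j=L^2(Y_j)$. By (S1), $S^*D=S^*\tilde S-I$ is a classical operator of order $0$ whose principal symbol vanishes over the closure of $Y_1$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $Y_1$ and supported in a small neighbourhood of its closure. The essential norm of $S^*D\chi$ is the supremum of the modulus of its principal symbol, so it can be made arbitrarily small. Hence $D\mathbf 1_{Y_1}=D\chi\mathbf 1_{Y_1}$ is compact.

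Next, suppose that $f\in L^2(Y)$ and $Sf$ both vanish on $Y_i$. By (S3) and (S4), $\Po f$ vanishes near an interior point of $Y_i$, and hence on $M$. Then (\ref{GreenAH}) gives $f=0$. This proves (\ref{UCP}), and (i) follows.

For (ii), let $\Omega$ be the interior of a half-ball at infinity on which the manifolds coincide. On its boundary face, $g_0$ and $\tilde g_0$ are conformal and have the same volume density, so $\tilde\rho/\rho=1$ there. Since $S=\tilde S$, we can apply (S4) to $\Po f-\tilde\Po f$ and obtain $\Po f=\tilde\Po f$ on $\Omega$ for all $f\in C^\infty(Y)$. For $\varphi\in C_c^\infty(\Omega)$, formula (\ref{GreenAH}) now gives $\out(G\varphi)=\out(\tilde G\varphi)$. A second application of (S4) shows that $G\varphi=\tilde G\varphi$ on $\Omega$. We conclude by Proposition \ref{Continuation} with $\xi=0$. \hfill$\Box$

\subsection{Proof of Theorem \ref{Compact}}

For $f\in L^2(Y,\mu)$, consider the problem
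$$
-\Delta_gu=Eu\ \text{ in } M,\qquad \partial_{\mathbf n}u\,dS_g-iu\mu=f\mu\ \text{ on } Y .
$$
Its weak form on $H^1(M)$ is Fredholm of index zero. Every solution satisfies $\Im\int_Y\bar u\,\partial_{\mathbf n}u\,dS_g=0$. If $f=0$, the Cauchy data of $u$ therefore vanish, and $u=0$. So the problem is uniquely solvable.

The same identity shows that the map (\ref{Imp}) is an isometry of $L^2(Y,\mu)$. Since $Sf=f+2iu|_Y$, the operator $S-I$ is compact. Thus $S$ is unitary and $\tilde S-S$ is compact. If $f$ and $Sf$ vanish on an open set, so do the Cauchy data of $u$, and $u=0$. This is (\ref{UCP}).

Lemma \ref{Count} gives $S=\tilde S$. Hence $-\Delta_g-E$ and $-\Delta_{\tilde g}-E$ have the same Cauchy data $(u|_Y,\partial_{\mathbf n}u\,dS)$. By \cite[Theorem 1.1 and Corollary 1.2\,(i)]{CFKU}, two smooth compact connected manifolds of dimension at least three with this property are isometric, through a map equal to the identity on $Y$. \hfill$\Box$

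\subsection{Proof of Theorem \ref{Dirac}}

Let $h$ be a profile and let $\zeta$ be a zero of $a_{L3}$ with $\zeta^2\notin\R$. Let $\phi$ solve (\ref{ZS}) with $z=\zeta$ and $\phi(A)=(1,0)$. Then $\phi_2(0)=a_{L3}(\zeta)=0$. We define the \emph{Darboux transform} of $h$ at $\zeta$ by
\begin{equation}\label{Darboux}
h^\zeta=h+\frac2\lambda\arg\frac{w}{\zeta},\qquad w=\zeta|\phi_1|^2-\bar\zeta|\phi_2|^2 .
\end{equation}
Since $\Im w=|\phi|^2\Im\zeta$, the function $w$ stays in the same open half-plane as $\zeta$. So the principal value of the argument is well defined, and it vanishes at $X=0$ and $X=A$. The construction is an instance of the dressing method of Zakharov and Shabat \cite{ZS}.

\begin{lemma}\label{Dressing}
The function $h^\zeta$ is a profile, and its scattering data are
\begin{equation}\label{Flip}
a_{L1}^\zeta(z)=a_{L1}(z),\qquad a_{L3}^\zeta(z)=\frac{z^2-\bar\zeta^2}{z^2-\zeta^2}\,a_{L3}(z).
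\end{equation}
The difference $\delta=h^\zeta-h$ satisfies $|\delta'|\leq4|\Re\zeta|/|\lambda|$ and
\begin{equation}\label{Delta}
\delta=O(\ell^2),\qquad\delta'=O(\ell),\qquad\delta''=O(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $p=|\phi_1|^2$, $q=|\phi_2|^2$, $m=\nu\bar\phi_1\phi_2$ and $\gamma=\zeta^2-\bar\zeta^2$. From (\ref{ZS}),
$$
w'=\gamma m,\qquad(\phi_1\bar\phi_2)'=\nu(\bar\zeta p+\zeta q).
$$
We also have $\phi_1\bar\phi_2=\nu\bar m$, $|m|^2=pq$, $\bar\gamma=-\gamma$, and
$$
(\bar\zeta p+\zeta q)w=|\zeta|^2(p^2-q^2)+\gamma pq,\qquad w^2-\bar w^2=\gamma(p^2-q^2).
$$
Define
$$
\alpha=-\frac{\bar w}{|\zeta|^2w},\qquad\beta=-\frac{\gamma\,\phi_1\bar\phi_2}{|\zeta|^2w},\qquad\hat\nu=\nu\,\frac{\bar w^2}{w^2},\qquad
B=\begin{pmatrix}1+\alpha z^2&\beta z\\ \bar\beta z&1+\bar\alpha z^2\end{pmatrix}.
$$
The identities above give
$$
\beta'=-\frac{\gamma\nu(p^2-q^2)}{w^2}=\hat\nu-\nu,\qquad
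\alpha'+\beta\bar\nu=\frac{\gamma m\bar w}{|\zeta|^2w^2}=\hat\nu\bar\beta,\qquad
\alpha\nu=\hat\nu\bar\alpha .
$$
These relations and their conjugates are the coefficients of $z$, $z^2$ and $z^3$ in the equation $B'+zB\,\mathcal U_\nu=z\,\mathcal U_{\hat\nu}B$. Hence $B$ maps solutions of (\ref{ZS}) to solutions of the system with coefficient $\hat\nu$.

At both endpoints $\phi_2=0$, so $B$ takes there the same value $B_0=\operatorname{diag}(1-z^2/\zeta^2,\,1-z^2/\bar\zeta^2)$. The matrix (\ref{AL}) of the new system is therefore $B_0A_LB_0^{-1}$. The coefficient $\hat\nu$ corresponds to $h^\zeta+\frac2\lambda\arg\zeta$. Removing this constant multiplies the lower left entry by $\bar\zeta^2/\zeta^2$, and we obtain (\ref{Flip}).

Finally, $\delta'=\frac2\lambda\Im(\gamma m/w)$, so $\delta\in C^3$. The bound on $|\delta'|$ follows from $|\gamma|=4|\Re\zeta\,\Im\zeta|$, $|m|\leq|\phi|^2/2$ and $|w|\geq|\phi|^2|\Im\zeta|$. Since $\phi_2=O(\ell)$ and $\nu'=O(1/\ell)$, we have $m=O(\ell)$ and $m'=O(1)$. This gives (\ref{Delta}).
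\end{proof}

\begin{lemma}\label{Geometric}
Let $\tilde h$ be obtained from the profile $h$ of a SSAHM by finitely many Darboux transformations. Then $\tilde h$ is the profile of a SSAHM if and only if $\tilde h'>0$. In that case the constants $a_\pm$, $\kappa_\pm$ are unchanged.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume that it holds. The difference $\delta=\tilde h-h$ satisfies (\ref{Delta}), so $\tilde h$ is a $C^3$ diffeomorphism onto $\R$. Define $\tilde a\in C^2(\R)$ by $\tilde a\circ\tilde h=1/\tilde h'$. Write $x=h(X)$ and $\tilde x=\tilde h(X)$. Near the ends, $\ell$, $a(x)$ and $e^{\kappa_\pm x}$ are comparable. Thus
$$
\tilde a(\tilde x)=\frac{a}{1+a\delta'}=a(x)+O(\ell^3),\qquad
\tilde a'(\tilde x)=\frac{a'-a^3\delta''}{(1+a\delta')^3}=a'(x)+O(\ell^3),
$$
and $e^{\kappa_\pm\tilde x}=e^{\kappa_\pm x}+O(\ell^3)$. So $\tilde a$ satisfies (\ref{AsympA}) with the same constants.
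\end{proof}

We also need uniqueness for profiles which may fail to be monotone. The proof is the Phragm\'en--Lindel\"of argument of \cite{Be,DGN}.

\begin{lemma}\label{Borg}
Suppose that two profiles on $(0,A)$ have the same matrix $A_L$, and that $|a_{L1}(z)|\geq ce^{Az}$ for some $c>0$ and all large $z>0$. Then they differ by a constant.
\end{lemma}

\begin{proof}
Fix $X$ and put $Q(z)=\Phi(X,z)\tilde\Phi(X,z)^{-1}$. For large $z>0$, the matrix $\Phi(A,z)=\tilde\Phi(A,z)$ has determinant one and norm at least $ce^{Az}$. So there is an orthonormal basis $(e_1,e_2)$ of $\C^2$, of determinant one, with $|\Phi(A,z)e_2|\leq Ce^{-Az}$. By (\ref{PhiBounds}),
$$
|\Phi(X,z)e_1|\leq e^{zX},\qquad|\Phi(X,z)e_2|\leq Ce^{-zX},
$$
and the same bounds hold for $\tilde\Phi$. Each entry of $Q=(\Phi e_1,\Phi e_2)(\tilde\Phi e_1,\tilde\Phi e_2)^{-1}$ is a sum of products of one factor of each kind. Thus $Q$ is bounded on $\R^+$, and by parity on $\R$. It is unitary on $i\R$ and of exponential type. By the Phragm\'en--Lindel\"of and Liouville theorems, $Q=Q(0)=I$. Hence $\nu=\tilde\nu$, and $h-\tilde h$ is constant.
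\end{proof}

\noindent\emph{Proof of (i).} The condition is sufficient by (\ref{Flip}). Conversely, assume that the transmission coefficients agree. By (D1), (D2) and (\ref{AL}), we have $A=\tilde A$, $a_{L1}=\tilde a_{L1}$ and
\begin{equation}\label{Modulus}
a_{L3}a_{L3}^\sharp=\tilde a_{L3}\tilde a_{L3}^\sharp .
\end{equation}
By (D3), $|\tilde s|=|s|$. After reflecting $\tilde a$ if necessary, we may assume that $\tilde s=s$.

Regard $a_{L3}(z)/z$ and $\tilde a_{L3}(z)/z$ as entire functions of $t=z^2$, and let $j(t)$, $\tilde j(t)$ be their orders of vanishing. By (\ref{Modulus}),
$$
j(t)+j(\bar t)=\tilde j(t)+\tilde j(\bar t),\qquad t\in\C .
$$
In particular $j=\tilde j$ on $\R$. Since $s\neq0$, (D1) and (D3) show that all the large zeros of both functions lie on one and the same side of the real $t$-axis. Hence $j(t)=\tilde j(t)$ for large $|t|$. So $\tilde j$ is obtained from $j$ by moving finitely many non-real zeros to their conjugates.

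We perform the corresponding Darboux transformations one after the other, and obtain a profile $h^\circ$ such that $a_{L3}^\circ$ and $\tilde a_{L3}$ have the same zeros with the same multiplicities. Both functions are odd and of exponential type, so their quotient is constant by Hadamard's theorem. It has modulus one by (\ref{AL}). After adding a constant to $h^\circ$, we have $A_L^\circ=\tilde A_L$. By (D1) and Lemma \ref{Borg}, $\tilde h-h^\circ$ is constant.

\medskip
\noindent\emph{Proof of (ii).} By (D3), for large $k$ we have $\zeta_k^2\notin\R$, and
$$
\frac{4|\Re\zeta_k|}{|\lambda|}\ \longrightarrow\ \frac{2\pi|s|}{A}<\frac1{\max a}=\min h' .
$$
By Lemmas \ref{Dressing} and \ref{Geometric}, $h_k=h^{\zeta_k}$ is for large $k$ the profile of a SSAHM with the same $T$, $a_\pm$ and $\kappa_\pm$ as $a$. Its metric is $h_k'(X)^2(dX^2+d\omega^2)$.

An isometry between two of these manifolds is a conformal self-map of the shell $\{1<|y|<e^A\}\subset\R^3$, where $|y|=e^X$. By Liouville's theorem it is a M\"obius map, so it preserves $X$ or changes it into $A-X$. The second case is impossible, because $\ell h_k'$ tends to $1/\kappa_-$ at $0$ and to $-1/\kappa_+\neq1/\kappa_-$ at $A$. In the first case the profiles differ by a constant, so their functions $a_{L3}$ are proportional. By (\ref{Flip}), this does not happen for distinct $\zeta_k$. \hfill$\Box$

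\begin{remark}\label{SdS}
\rm For a Schwarzschild--de Sitter black hole with cosmological constant $\Lambda$ and horizons $r_-<r_+$, we have $a=\sqrt F/r$ and $dx=dr/F$, where $F=\frac{\Lambda}{3r}(r-r_-)(r_+-r)(r+r_-+r_+)$. From $\kappa_\pm=F'(r_\pm)/2$ we get
$$
s=-\frac{6(r_-+r_+)}{\Lambda(2r_-+r_+)(r_-+2r_+)}\neq0 .
$$
As $r_+-r_-\to0$ with $\Lambda$ fixed, $s$ stays bounded, $\max a\to0$ and $A\to\pi$. So Theorem \ref{Dirac}\,(ii) applies at every nonzero energy when the two horizons are close enough.
\end{remark}

\subsection{Proof of Theorem \ref{Surfaces}}

Near the endpoints, $q_\pm+(\lambda^2+1/4)\ell^{-2}$ is a polynomial in $\ell$. So both metrics are asymptotically hyperbolic, with $\rho=v$ and $g_0=d\theta^2$. Let $e(\theta)$ be an eigenfunction of $-\partial_\theta^2-b$, with eigenvalue $z\in\R$. Then $y(X)e(\theta)$ solves $-\Delta_{g_\pm}u=(\lambda^2+1/4)u$ if and only if
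$$
y''=(q_\pm+z)y .
$$
The potentials $q_\pm$ are second order Darboux partners of the kind studied in \cite{AICD}. Let us check this directly. Suppose that $y''=(q_++z)y$, and put
$$
\hat y=py-vy',\qquad p=z+\tfrac12(v'+v^2).
$$
Differentiating twice and using $q_-=q_+-2v'$, we find
$$
\hat y''-(q_-+z)\hat y=\frac yv\Big(\tfrac12vv'''+v^2v''+2vv'^2+v^3v'-(v^2q_+)'\Big)=0 .
$$

Near each endpoint, $y$ is a combination of $\ell^{1/2+i\lambda}$ (incoming) and $\ell^{1/2-i\lambda}$ (outgoing), with analytic coefficients. The map $y\mapsto\hat y$ multiplies the leading coefficient of $\ell^{1/2\pm i\lambda}$ by $z\mp i\lambda$ at $X=0$, and by $z\pm i\lambda$ at $X=A$. So the incoming amplitude at either end and the outgoing amplitude at the other end are multiplied by the same nonzero number. The transmission coefficients are therefore equal. The reflection coefficients are multiplied by $(z+i\lambda)/(z-i\lambda)\neq1$ or by its inverse. Since the eigenfunctions $e$ span $L^2(\S^1)$, the assertions on the operators follow.

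An isometry from $g_+$ to $g_-$ would be a conformal self-map of the flat cylinder. It would thus send $\theta$ to $\pm\theta+c$, and $X$ to $X$ or to $A-X$. Averaging the conformal factors in $\theta$, we would get $q_+(X)=q_-(X)$ or $q_+(X)=q_-(A-X)$. The first equality means that $v'=0$, which is false. The second means that $v$ and $v(A-\cdot)$ solve the same second order differential equation on $(0,A)$. As they agree near $0$, they would be equal, contrary to our assumption. \hfill$\Box$

\section{Inverse uniqueness results for asymptotically flat black holes}\label{BH}

\subsection{Weakly transmitted waves are small on compact sets}

Unique continuation bounds a wave sent from infinity by \emph{some} power of its transmitted amplitude. We need this power to be close to one. This holds because $\int a\,dx$ converges in $M_-$ and diverges in $M_+$.

\begin{prop}\label{Small}
Let $(M,g)$ be of black hole type. The operator $T$ is compact, and its singular values satisfy $\sigma_k=O(k^{-j})$ for every $j$. For every compact set $K\subset M$ and every $\varepsilon\in(0,1)$,
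\begin{equation}\label{SmallEst}
\|\Po(0,f)\|_K\leq C_{K,\varepsilon}\|Tf\|^{1-\varepsilon},\qquad f\in\H_+,\quad\|f\|=1 .
\end{equation}
\end{prop}

\begin{proof}
Let $u=\Po(0,f)$ and $\sigma=\|Tf\|\leq1$. On $M_+$ put $X=\int_0^xa$, which ranges over $(0,\infty)$. Let $N(r)$ be the $L^2$ norm of $u$ on the compact set obtained by removing $\{x<-3\}\subset M_-$ and $\{X>r\}\subset M_+$ from $M$. Since $\Po$ is continuous, $N(r)\leq C_r$.

\emph{Step 1: the singular values.} Let $\chi$ be a cutoff function supported in $\{x\leq-1\}\subset M_-$ and equal to $1$ for $x\leq-2$. The function $\chi u$ is outgoing, so
$$
\chi u=G[P,\chi]u,\qquad(Tf,0)=\out(G[P,\chi]u).
$$
By interior regularity, $f\mapsto[P,\chi]u$ is bounded into every Sobolev space, with support in a fixed compact set. Together with (\ref{OutBound}), this proves the assertion on $\sigma_k$. We also obtain
\begin{equation}\label{Left}
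\sigma+\|u\|_{\{-r\leq x\leq-2\}}\leq C_rN(1),\qquad r>2 .
\end{equation}

\emph{Step 2: smallness near the horizon.} Let $y$ be one spherical harmonic coefficient of $a^{-d/2}u$ on $M_-$, and let $c$ be the corresponding coefficient of $Tf$. Put
$$
\mathcal Q=|y'|^2+(k_-^2+\mu^2a^2)|y|^2 .
$$
By (\ref{Radial}), and since $|a'|\leq Ca$,
$$
\mathcal Q'=2(2\mu^2a^2+V-V_-)\Re(\bar yy')+2\mu^2aa'|y|^2\leq C\big(\mu a+|V-V_-|\big)\mathcal Q .
$$
As $\mathcal Q(-\infty)=2k_-|c|^2$ and $a$ is integrable on $(-\infty,0)$, we get $|y|\leq Ce^{C\mu}|c|$ there.

On the other hand, for large $\mu$, (\ref{Radial}) gives $(|y|^2)''\geq c_0\mu^2|y|^2$ on $(-3,0)$, with $c_0>0$. By the maximum principle, $\|y\|_{(-2,-1)}\leq Ce^{-c_1\mu}\|y\|_{(-3,0)}$ with $c_1>0$. We use the first bound for $\mu\leq\mu_0$ and the second for $\mu>\mu_0$. With $\omega=(-2,-1)\times\S^d$, this gives
$$
\|u\|_\omega\leq C\big(e^{C\mu_0}\sigma+e^{-c_1\mu_0}N(1)\big),\qquad\mu_0\geq0 .
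$$
Since $\sigma\le CN(1)$, optimizing in $\mu_0$ yields $\|u\|_\omega\leq C\sigma^{\theta_0}N(1)^{1-\theta_0}$ for some $\theta_0\in(0,1)$. Now apply Lemma \ref{UC}\,(a) in $M\setminus\{X\geq2\}$, and use (\ref{Left}) to bound $\|u\|_{K'}$ by $CN(2)$. We find a fixed $\theta\in(0,1)$ such that
\begin{equation}\label{Holder}
N(1)\leq C\sigma^\theta N(2)^{1-\theta}.
\end{equation}

\emph{Step 3: improving the exponent.} On $M_+$ we have $g=a^{-2}(dX^2+d\omega^2)$. So $w=a^{-(d-1)/2}u$ solves $(\partial_X^2+\Delta_{\S^d})w=q(X)w$ for a smooth function $q$. Conjugating $\partial_X^2+\Delta_{\S^d}$ by $e^{-\tau X}$ gives the sum of the symmetric operator $\partial_X^2+\tau^2+\Delta_{\S^d}$ and the antisymmetric operator $2\tau\partial_X$, and these commute. With Poincar\'e's inequality we deduce
$$
\tau\|e^{-\tau X}\psi\|\leq C_R\|e^{-\tau X}(\partial_X^2+\Delta_{\S^d}-q)\psi\|,\qquad\psi\in C_c^\infty((0,R)\times\S^d),\quad\tau\geq\tau_R .
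$$
Apply this to $w$, multiplied by a cutoff function equal to $1$ on $[1,R-1]$. For $1<r<R-1$ we get
$$
N(r)\leq C_R\big(e^{\tau r}N(1)+e^{-\tau(R-1-r)}N(R)\big).
$$
Optimizing in $\tau$ gives $N(r)\leq C_RN(1)^{1-\delta}N(R)^\delta$ with $\delta=r/(R-1)$. Since $R$ is arbitrary and $N(R)\leq C_R$, we have proved that
\begin{equation}\label{Circles}
N(r)\leq C_{r,\delta}\,N(1)^{1-\delta}\qquad\text{for all } r>1,\ \delta\in(0,1).
\end{equation}
Inserting the case $r=2$ in (\ref{Holder}), we obtain $N(1)\leq C_\delta\,\sigma^{\theta/(\theta+\delta(1-\theta))}$. This exponent tends to $1$ as $\delta\to0$. Now (\ref{SmallEst}) follows from (\ref{Left}) and (\ref{Circles}).
\end{proof}

\subsection{Proof of Theorem \ref{BlackHole}}

Since $T=\tilde T$, we have $\tilde S-S=D_-\oplus D_+$, where $D_-=\tilde L-L$ and $D_+=\tilde R-R$. Both operators are equal to their transposes.

\emph{Step 1: the flat end.} Let $\chi$ be a cutoff function supported in $M_+$ and equal to $1$ for large $x$. For $f\in\H_+$, the function $\tilde\Po(0,f)-\chi\Po(0,f)$ is defined on $\tilde M$. It is outgoing, and its outgoing data in $M_+$ are $D_+f$. It therefore equals $-\tilde G[P,\chi]\Po(0,f)$. By (\ref{OutBound}), interior regularity and Proposition \ref{Small},
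\begin{equation}\label{Dplus}
\|D_+f\|\leq C_\varepsilon\|Tf\|^{1-\varepsilon},\qquad\|f\|=1 .
\end{equation}

\emph{Step 2: from the flat end to the horizon.} One block of (\ref{Key}) reads
$$
T\,D_+^*D_+=D_-D_-^*\,T .
$$
It follows that $T^*TD_+^*D_+$ is self-adjoint, so $D_+^*D_+$ commutes with the compact injective operator $T^*T$. Choose an orthonormal basis $(f_k)$ of common eigenvectors, and write
$$
Tf_k=\sigma_ke_k,\qquad d_k=\|D_+f_k\| .
$$
Since $T$ has dense range, $(e_k)$ is an orthonormal basis of $\H_-$. Moreover $D_-D_-^*e_k=d_k^2e_k$, so that $\|D_-^*e_k\|=d_k$. We expand
$$
D_-f=\sum_{k,l}c_{kl}\,e_k\int e_lf,\qquad c_{kl}=\int\bar e_k\,D_-\bar e_l .
$$
Then $|c_{kl}|\leq d_k$ and $c_{kl}=c_{lk}$. Hence $|c_{kl}|\leq\sqrt{d_kd_l}$.

\emph{Step 3: a global kernel.} The function $v_k=\sigma_k^{-1}\Po(0,f_k)$ solves $Pv_k=0$ on all of $M$. In the end $M_-$, its incoming data vanish and its outgoing data are $e_k$. Taking $\varepsilon=1/6$ in (\ref{SmallEst}) and (\ref{Dplus}), we get for every compact set $K$
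$$
\sqrt{d_k}\,\|v_k\|_K\leq C_K\,\sigma_k^{5/12}\sigma_k^{-1/6}=C_K\,\sigma_k^{1/4}.
$$
The right side is summable by Proposition \ref{Small}. Therefore the series
$$
F(p,q)=\frac i2\sum_{k,l}c_{kl}\,v_k(p)\,v_l(q)
$$
converges locally in $L^2$, and by elliptic regularity in $C^\infty(M\times M)$. Its sum is symmetric and solves the equation in each variable. So $G+F$ is a symmetric fundamental solution of $P$ on $M$.

\emph{Step 4: comparison of the Green functions.} For $f\in\H_-$ we have
$$
\tilde\Po(f,0)-\Po(f,0)=\sum_{k,l}c_{kl}\,v_k\int e_lf\qquad\text{on } M_- ,
$$
because both sides are solutions on $M_-$ with zero incoming data and with outgoing data $D_-f$. Now let $\varphi\in C_c^\infty(M_-)$. The function $\tilde G\varphi-G\varphi$ solves the homogeneous equation on $M_-$, with zero incoming data. By (\ref{GreenBH}) and the last display, its outgoing data in $M_-$ are
$$
\frac i2\sum_{k,l}c_{kl}\Big(\int_M\varphi\,v_k\,dV_g\Big)e_l .
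$$
The solution $F\varphi$ has the same data in $M_-$. Hence $\tilde G=G+F$ on $M_-\times M_-$. Proposition \ref{Continuation}, applied to $G+F$ and $\tilde G$ with $\Omega=M_-$, completes the proof. \hfill$\Box$

\appendix

\section{Recovering a manifold from a fundamental solution}

We prove Proposition \ref{Continuation}. The deep ingredient is the following local theorem. It is the case $\omega_j=1$, $b_j=0$, $U_j=V_j=x$ of \cite[Theorem 2.1\,(i)]{CFKU}, whose proof builds on \cite{OAI}.

\begin{theorem}[\cite{CFKU}]\label{Local}
Let $U$ be a neighbourhood of $0$ in $\R^{d+1}$, $d\geq2$, and let $W\subset U$ be one side of a smooth hypersurface through $0$. Let $g_1,g_2$ be smooth metrics on $U$, equal on $W$, for which the coordinate functions are harmonic. Put $\A_j=-\partial_i\big(\sqrt{\det g_j}\,g_j^{ik}\partial_k\big)$, and let $G_1$ be the Dirichlet Green function of $g_1$ on a larger compact manifold. Suppose that a smooth function $H(x,y)$, defined on $(W\times U)\cup(U\times W)$ off the diagonal, vanishes for $y\in W$ and satisfies
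$$
|H|\leq C|x-y|^{1-d},\qquad\A_{1,x}H=0,\qquad\A_{2,y}H=(\A_2-\A_1)_yG_1 .
$$
Then $g_1=g_2$ near $0$.
\end{theorem}

Our task is to reduce an arbitrary fundamental solution to a Dirichlet one, and then to globalize. The first step uses quantitative Runge approximation, obtained by duality as in \cite{RS}, in the spirit of extension theorems for separately harmonic functions \cite{Ze}. The second follows the scheme of \cite{LTU,OAI}.

A symmetric fundamental solution $G$ is smooth off the diagonal, since $P_p+P_q$ is elliptic. For the same reason it differs locally from a Dirichlet Green function by a smooth kernel. In particular $G$ maps $L^2_{\rm comp}$ to $H^2_{\rm loc}$, and $GP\varphi=\varphi$ for $\varphi\in C_c^\infty(M)$.

\medskip
\noindent\emph{Step 1: the matched region.} Fix a ball $\Omega_0\Subset\Omega$ and put $I(p)=G(p,\cdot)|_{\Omega_0}$. Define $\tilde I$ in the same way. These maps are continuous with values in $\mathcal D'(\Omega_0)$. They are injective. Indeed, if $I(p)=I(p')$ with $p\neq p'$, unique continuation gives $G(p,\cdot)=G(p',\cdot)$ on $M\setminus\{p,p'\}$, although only the first function is unbounded near $p$.

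Let $\mathcal O$ be the set of points of $M$ near which there is a local isometry $\Psi$ into $\tilde M$ with $\tilde I\circ\Psi=I$. It is open and contains $\Omega$. By injectivity of $I$ and $\tilde I$, these local maps define a single injective local isometry $\Psi:\mathcal O\to\tilde M$, equal to the identity on $\Omega$. It suffices to prove that $\mathcal O=M$, since a local isometry from a complete manifold to a connected one is onto.

Suppose that $\mathcal O\neq M$. Fix a point of $\mathcal O$, and join it by a minimizing geodesic to a nearest point $p$ of $M\setminus\mathcal O$. Since $\tilde M$ is complete, the image of this geodesic under $\Psi$ tends to a point $\tilde p$, and $\tilde I(\tilde p)=I(p)$. We have $\tilde p\notin\Omega$, for otherwise $p=\tilde p\in\mathcal O$ by injectivity of $I$.

Take small balls $B\Subset B'$ centred at $p$, with $\overline{B'}\cap\overline{\Omega_0}=\emptyset$. If $B'$ is small enough, there are real solutions $k,u^1,\dots,u^{d+1}$ of $Pu=0$ near $\overline{B'}$ such that $k>0$ and the quotients $u^i/k$ are coordinates centred at $p$. Let $W\subset B\cap\mathcal O$ be a small geodesic ball, centred on our geodesic, with $p\in\partial W$. On $W$, the map $\Psi$ is linear in normal coordinates. It therefore extends to a diffeomorphism near $\overline W$ which sends $p$ to $\tilde p$.

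\medskip
\noindent\emph{Step 2: transfer of local solutions.} Let $\mathcal S$ be the Hilbert space of solutions $u\in L^2(B')$ of $Pu=0$. We claim that there are a neighbourhood $\tilde U'$ of $\tilde p$ and a bounded linear map $\mathcal T:\mathcal S\to L^2(\tilde U')$ such that
\begin{equation}\label{Transfer}
\tilde P\,\mathcal Tu=0,\qquad(\mathcal Tu)\circ\Psi=u\quad\text{on } W\cap\Psi^{-1}(\tilde U').
\end{equation}
Define $\mathcal R:L^2(\Omega_0)\to L^2(B)$ by $\mathcal R\varphi=G\varphi|_B$. Let $\chi\in C_c^\infty(B')$ equal $1$ near $\overline B$. For $u\in\mathcal S$ we have $\chi u=G[P,\chi]u$. Hence, for $w\in L^2(B)$,
$$
\int_Bu\bar w\,dV_g=\int_M([P,\chi]u)\,G\bar w\,dV_g .
$$
The function $G\bar w$ solves the equation on the connected set $M\setminus\overline B$. It is $O(\|w\|)$ in $L^2$ on compact sets, and it equals $\overline{\mathcal R^*w}$ on $\Omega_0$. By Lemma \ref{UC}\,(a), there is $\theta\in(0,1)$ with
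$$
\Big|\int_Bu\bar w\,dV_g\Big|\leq C\|u\|_{B'}\|\mathcal R^*w\|^\theta\|w\|^{1-\theta}.
$$
In particular $u|_B$ is orthogonal to $\ker\mathcal R^*$. For $j\geq0$, let $\Pi_j$ be the spectral projection of $(\mathcal R\mathcal R^*)^{1/2}$ on the interval $(2^{-j-1}\|\mathcal R\|,\,2^{-j}\|\mathcal R\|]$. Write $\Pi_j(u|_B)=\mathcal R\varphi_j$ with $\varphi_j\perp\ker\mathcal R$. Taking $w=\Pi_j(u|_B)$ above, we get
$$
u|_B=\sum_j\mathcal R\varphi_j,\qquad\|\mathcal R\varphi_j\|\leq C2^{-\theta j}\|u\|_{B'},\qquad\|\varphi_j\|\leq C2^j\|u\|_{B'} .
$$
The functions $\tilde G\varphi_j$ solve $\tilde Pu=0$ on a fixed small ball around $\tilde p$, where their norms are at most $C2^j\|u\|_{B'}$. On $\Psi(W)$ they equal $(G\varphi_j)\circ\Psi^{-1}$, so their norms there are at most $C2^{-\theta j}\|u\|_{B'}$. By Lemma \ref{UC}\,(b), with an exponent larger than $1/(1+\theta)$, the series $\mathcal Tu=\sum_j\tilde G\varphi_j$ converges geometrically on a neighbourhood $\tilde U'$ of $\tilde p$ independent of $u$. This proves (\ref{Transfer}).

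\medskip
\noindent\emph{Step 3: the conformal class.} Put $\tilde k=\Re\mathcal Tk$ and $\tilde u^i=\Re\mathcal Tu^i$. By (\ref{Transfer}) and the smoothness of $\Psi$ up to $\partial W$, we have $\tilde k(\tilde p)>0$, and the quotients $\tilde u^i/\tilde k$ are coordinates centred at $\tilde p$. We use the two coordinate systems to identify neighbourhoods of $p$ and $\tilde p$ with one small ball $U\subset\R^{d+1}$. Then $\Psi$ is the identity on $W\cap U$, which we still call $W$.

Let $g_1=k^{4/(d-1)}g$ and $g_2=\tilde k^{4/(d-1)}\tilde g$. These metrics agree on $W$. Since $Pk=0$ and $\tilde P\tilde k=0$,
\begin{equation}\label{Conj}
\A_1v=k\sqrt{\det g}\;P(kv),\qquad\A_2v=\tilde k\sqrt{\det\tilde g}\;\tilde P(\tilde kv).
\end{equation}
So the coordinates are harmonic for both metrics. Let $G_D$ be the Dirichlet Green function of $P$ on $B'$. Then $G_1=G_D(x,y)/(k(x)k(y))$ is that of $g_1$. The map $x\mapsto F_x=(G-G_D)(x,\cdot)$ is smooth from $U$ to $\mathcal S$, and it is annihilated by $P_x$. Put $H=0$ for $y\in W$, and
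$$
H(x,y)=G_1(x,y)-\frac{\tilde G(x,y)-(\mathcal TF_x)(y)}{k(x)\,\tilde k(y)},\qquad x\in W,\ y\in U .
$$

The two definitions agree on $W\times W$. To see this, note that $G(x,y)=\tilde G(\Psi(x),\Psi(y))$ for $x\in W$ and $y\in\Omega_0$. By unique continuation, the same holds for $y$ in the component of $\mathcal O$ that contains $\Omega_0$. This component contains $W$, provided that the geodesic of Step 1 starts in $\Omega_0$, as we may assume. Thus $G=\tilde G$ on $W\times W$, and (\ref{Transfer}) gives the claim.

Off the diagonal, the fraction defining $H$ is annihilated by $\A_{1,x}$ and by $\A_{2,y}$, while $G_1$ is annihilated by $\A_{1,x}$ and by $\A_{1,y}$. Both terms are $O(|x-y|^{1-d})$. Since $\A_1=\A_2$ on $W$, all the hypotheses of Theorem \ref{Local} hold. Hence $g_1=g_2$ near $0$.

\medskip
\noindent\emph{Step 4: the conformal factor.} Let $c=1/k$, so that $g=c^{4/(d-1)}g_1$, and let $\gamma=(d+3)/(d-1)$. Formula (\ref{Conj}) with $v=c$ and the transformation law of the scalar curvature give
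$$
-\Delta_{g_1}c=c^\gamma(\xi\Scal_g-E),\qquad\xi_*c^\gamma\Scal_g=-\Delta_{g_1}c+\xi_*\Scal_{g_1}c .
$$
Eliminating $\Scal_g$, we find
$$
(1-\xi/\xi_*)\,\Delta_{g_1}c+\xi\Scal_{g_1}c=Ec^\gamma .
$$
The function $\tilde c=1/\tilde k$ solves the same equation near $0$. Since $\xi\neq\xi_*$, the difference $c-\tilde c$ solves a linear elliptic equation. It vanishes on $W$, and hence near $0$. So $g=\tilde g$ near $0$.

We have obtained an isometry $\Psi'$ from a connected neighbourhood of $p$ into $\tilde M$, which agrees with $\Psi$ on $W$. For $\varphi\in C_c^\infty(\Omega_0)$, the solutions $G\varphi$ and $(\tilde G\varphi)\circ\Psi'$ agree on $W$, and hence on this neighbourhood. Thus $\tilde I\circ\Psi'=I$ and $p\in\mathcal O$. This contradiction proves Proposition \ref{Continuation}. \hfill$\Box$

\end{document}
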